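# The tree property at ℵ_{ω₁+2}: exact consistency strength and infinite gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tree property at the double successor of a singular strong limit cardinal of uncountable cofinality is equiconsistent with a weakly compact hypermeasurable cardinal, and the singular cardinal can be ℵ_{ω₁}. From a stronger hypothesis we obtain the tree property at ℵ_{ω₁+2} with ℵ_{ω₁} strong limit and 2^{ℵ_{ω₁}} = ℵ_{ω₁+γ+1}, for any 1 ≤ γ < ω₁. The main tool is a strengthening of the tree property at κ⁺⁺ that is preserved by every κ-centered forcing.

## 1. Introduction

TP(λ) says that every λ-tree has a cofinal branch. Cummings and Foreman [CF] obtained TP(κ⁺⁺) for a strong limit κ of cofinality ω. Friedman and Halilović [FH] obtained it for κ = ℵ_ω from a *weakly compact hypermeasurable* cardinal. This is the critical point κ of an embedding j: V → M with V_λ ⊆ M, for some weakly compact λ > κ. Gitik later found the optimal hypothesis for ℵ_ω (see [GP, §1]).

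For uncountable cofinality, the best previous results I know are these.

* Golshani and Mohammadpour [GoM] obtained TP(κ⁺⁺) and 2^κ = κ⁺⁺, with κ strong limit of any prescribed cofinality. They used a strong cardinal and a measurable above it.
* Golshani and Poveda [GP] used a strong cardinal and a weakly compact above it, and made 2^κ arbitrarily large. They collapse no cardinals below κ. See also [HS], and see [Po] for TP(κ⁺) in addition, from supercompactness.
* Golshani's preprint [Go] obtains the tree property at the double successor of every singular cardinal, including a strong limit ℵ_{ω₁}, with a fixed *finite* gap. Its hypothesis for gap 3 is that κ is H(λ⁺⁺)-hypermeasurable for a *measurable* λ > κ.

We reduce the hypothesis to the optimal one, and we obtain infinite gaps at ℵ_{ω₁}.

**Theorem A.** Let δ < κ < λ ≤ Θ be cardinals, with δ regular and uncountable, λ weakly compact, and Θ^κ = Θ. Assume either

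1. Θ = λ and V_λ ⊨ "κ is strong", or
2. κ is strong.

Then there is a forcing extension, preserving κ, κ⁺, and all cardinals that are ≤ δ or ≥ λ, in which:

* κ is a strong limit cardinal of cofinality δ, κ⁺⁺ = λ, and 2^κ = Θ;
* TP(λ) holds, and it still holds after any further κ-centered forcing;
* if Θ < λ^{+δ}, then κ = δ^{+δ}.

**Theorem B.** The following are equiconsistent over ZFC.

1. There is a weakly compact hypermeasurable cardinal.
2. TP(κ⁺⁺) holds for some singular strong limit κ of uncountable cofinality.
3. ℵ_{ω₁} is strong limit and TP(ℵ_{ω₁+2}) holds.

In (3), ω₁ can be replaced by any ω_n with 1 ≤ n < ω.

**Corollary C.** Assume GCH and that there is a strong cardinal with a weakly compact above it. For each 1 ≤ γ < ω₁ there is a forcing extension in which ℵ_{ω₁} is strong limit, TP(ℵ_{ω₁+2}) holds, and 2^{ℵ_{ω₁}} = ℵ_{ω₁+γ+1}.

The method also gives a preservation theorem.

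**Theorem D.**

1. Let κ^{<κ} = κ and let λ > κ be weakly compact. After the Mitchell forcing 𝕄(κ,λ) of §3, TP(λ) is indestructible under all forcings Add(κ,Θ) ∗ ℚ with ℚ forced to be κ-centered.
2. Under the guessing model principle GMP, and hence under PFA, no σ-centered forcing adds an ω₂-Aronszajn tree.

Part (2) answers the case κ = ω of the question about centered forcing in [HLS, §5, Question 1]. The preservation theorem of [HS] covers κ⁺-cc forcings from the intermediate Cohen extension. Part (1) allows centered forcings from the full Mitchell extension, which is what interleaved collapses require. Preservation under all ccc forcings (see [LS]) is not settled here.

**Conventions.** A poset is *μ-closed* if decreasing sequences of length < μ have lower bounds. It is *κ-centered* if it is a union of κ centered sets. Add(κ,Y) consists of the partial functions from Y × κ to κ of size < κ. Standard facts on Easton iterations and lifting embeddings are in [Cu2].

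## 2. A principle preserved by centered forcing

Let λ = κ⁺⁺ and L = λ × κ⁺. The *level* of t = (α,ξ) is lev(t) = α. For X ⊆ L, let X↾β be the part of X below level β. Call X *thin* if each of its levels has size < κ⁺.

A *forest* is a transitive relation R on L such that s R t implies lev(s) < lev(t), and the predecessors of each node are linearly ordered by R. A node may have no predecessor on some lower levels.

**Definition.** (∗)_λ is the following statement. For every sequence ⟨R_i : i < κ⟩ of forests there are α₀ < λ and a thin X such that, for every β < λ, some t with lev(t) ≥ β satisfies

> (†) if s R_i t for some i, and α₀ ≤ lev(s) < β, then s ∈ X.

A witness (α₀,X) remains a witness in any extension preserving κ⁺ and λ.

**Lemma 2.1.** (∗)_λ implies TP(λ).

*Proof.* Let T be a λ-tree. Replacing T by κ⁺ disjoint copies of itself, we may assume that its α-th level is {α} × κ⁺. Apply (∗)_λ to the tree order.

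Let T′ consist of the nodes of X of level ≥ α₀ all of whose predecessors of level ≥ α₀ lie in X. By (†), T′ has height λ. Its levels have size < κ⁺, and κ⁺ < λ. By Kurepa's lemma [Ka, Proposition 7.9], such a tree has a cofinal branch. ∎

**Lemma 2.2.** Every κ-centered forcing preserves (∗)_λ.

*Proof.* The forcing preserves κ⁺ and λ. The nonzero elements of its Boolean completion are covered by ultrafilters D_l, for l < κ. Let Ṙ_i, for i < κ, be forced to be forests. In the ground model define

s R_{i,l} t ⟺ ⟦s Ṙ_i t⟧ ∈ D_l.

Each R_{i,l} is a forest, because D_l is an ultrafilter. Take a witness (α₀,X) for these κ forests. If s Ṙ_i t holds in a generic extension, then its Boolean value is nonzero, so s R_{i,l} t for some l. Hence (α₀,X) is also a witness in the extension. ∎

**Lemma 2.3.** If κ^{<κ} = κ and 2^κ ≥ λ, then Add(κ,Θ) preserves (∗)_λ for every Θ.

*Proof.* A sequence of forests in the extension is added by at most λ coordinates. By the Engelking–Karłowicz theorem [EK], there are κ functions from λ × κ to κ such that every condition of Add(κ,λ) is contained in one of them. So Add(κ,λ) is κ-centered, and Lemma 2.2 applies. ∎

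*Proof of Theorem D(2).* It suffices to derive (∗)_{ω₂} from GMP. A model M ≺ H(θ) with |M| = ω₁ ⊆ M is *guessing* if, whenever b ⊆ y ∈ M and b ∩ z ∈ M for all countable z ∈ M, there is e ∈ M with e ∩ M = b ∩ M. GMP says that such models are stationary for all large regular θ. It follows from PFA [VW]. By [Kr], every countable subset of a guessing model is contained in a countable element of it.

Take a guessing model M containing the forests ⟨R_i : i < ω⟩. Then γ = M ∩ ω₂ has cofinality ω₁. Let t = (γ,0) and b_i = {s : s R_i t} ⊆ M. Choose α₀ < γ bounding the levels of all those b_i that are bounded below γ.

Suppose b_i is unbounded in γ, and let z ∈ M be countable. For a sufficiently high s′ ∈ b_i we have b_i ∩ z = {s ∈ z : s R_i s′} ∈ M. So b_i = e_i ∩ M for some e_i ⊆ L in M. By elementarity, e_i has at most one node on each level.

Cover these e_i by a countable family in M of sets with at most one node on each level. Its union X ∈ M is thin, and t satisfies (†) for every β < γ. By elementarity, (α₀,X) is a witness. ∎

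## 3. Mitchell forcing with a reduced power

Fix κ = κ^{<κ} and an inaccessible λ > κ.

Conditions of 𝕄(κ,λ) are pairs (p,r) such that:

* p ∈ Add(κ,λ);
* r is a function on a set of at most κ *successor* ordinals below λ;
* each r(ξ) is a nice Add(κ,ξ)-name for a condition in Add(κ⁺,1).

We put (p′,r′) ≤ (p,r) if p′ ⊇ p, dom r′ ⊇ dom r, and p′↾ξ forces r′(ξ) ≤ r(ξ) for all ξ ∈ dom r.

We use the standard analysis of this forcing [Mi, Ab]. It is κ-closed and λ-Knaster, and it forces 2^κ = κ⁺⁺ = λ. For each β < λ, the quotient over the restriction 𝕄↾β is a projection of Add(κ,λ∖β) × 𝕋_β. Here 𝕋_β, the term forcing for the remaining second coordinates, is κ⁺-closed in the extension by 𝕄↾β.

For uncountable κ, let **ℂ(κ,Y)** consist of all functions c: κ → Add(κ,Y), with

c ≤ d ⟺ c(α) ⊇ d(α) for club many α < κ.

It has the following properties.

* It is κ⁺-closed. If ⟨c_η : η < μ⟩ is decreasing and μ ≤ κ, then ⟨c_η(α) : η < min(α,μ)⟩ is decreasing for club many α. Take unions at those α.
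* It is μ-Knaster for each inaccessible μ > κ. This follows from the Δ-system lemma, since each condition uses at most κ coordinates from Y.
* ℂ(κ,Y ∪ Y′) ≅ ℂ(κ,Y) × ℂ(κ,Y′) for disjoint Y and Y′.

For Θ ≥ λ put

𝕊(κ,λ,Θ) = 𝕄(κ,λ) × ℂ(κ,Θ) × Add(κ,Θ).

This forcing is κ-closed and λ-Knaster. It is a projection of the product of its *Cohen part* Add(κ,λ) × Add(κ,Θ) with a κ⁺-closed forcing. Easton's lemma therefore gives:

> (3.1) Every κ-sequence of ordinals in the extension lies in the extension by the Cohen part.

Thus κ⁺ is preserved and λ becomes κ⁺⁺. Statement (3.1) also holds for the subproducts and restrictions used below.

A new subset of an ordinal α is *fresh* if all its proper initial segments lie in the ground model. We need two known facts.

* **(F1)** If μ is regular, ℙ × ℙ is μ-cc, and cf α ≥ μ, then ℙ adds no fresh subset of α [Un].
* **(F2)** If ℙ is nontrivial of size ≤ κ, ℚ is forced to be κ⁺-closed, and cf α > κ, then ℙ ∗ ℚ adds no fresh subset of α [Ha, Key Lemma].

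**Lemma 3.1.** Let α ∈ (κ,λ) be inaccessible. Let G be generic for 𝕄(κ,λ) × ℂ(κ,λ), and let G_α be its restriction to 𝕄(κ,α) × ℂ(κ,α).

1. Every subset of V[G_α] of size ≤ κ in V[G] is covered by a set of size ≤ κ in V[G_α]. In particular, cf α > κ in V[G].
2. V[G] contains no subset of α that is fresh over V[G_α].

*Proof.* Part (1) follows from (3.1) and the κ⁺-cc of Cohen forcing.

For (2), V[G] is contained in a model obtained from V[G_α] in three steps.

First force with ℂ(κ,λ∖α). Its square is α-cc in V[G_α], because all the posets involved are α-Knaster in V. So (F1) applies.

Next add the Cohen function at coordinate α, followed by 𝕋_{α+1}. Since α is a limit ordinal, 𝕄↾(α+1) ≅ 𝕄(κ,α) × Add(κ,{α}). By (3.1), 𝕋_{α+1} is still κ⁺-closed in the presence of the ℂ-generic. So (F2) applies.

Finally force with Add(κ,λ∖(α+1)). Its square is κ⁺-cc, and α still has cofinality > κ. So (F1) applies.

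None of the steps adds a fresh subset of α, so neither does their composition. ∎

**Proposition 3.2.** If λ is weakly compact, then 𝕊(κ,λ,Θ) forces (∗)_λ. So does 𝕄(κ,λ) alone, and in that case κ = ω is allowed.

*Proof.* First let G be generic for 𝕄(κ,λ) × ℂ(κ,λ). Let ⟨R_i : i < κ⟩ ∈ V[G] be a sequence of forests. It has a name contained in V_λ.

Let N be the transitive collapse of an elementary submodel of a large H(χ) that has size λ, is closed under <λ-sequences, includes V_λ, and contains λ and this name. Weak compactness gives an elementary k: N → N′ in V, with N′ transitive and critical point λ. In a further forcing extension, lift it to k: N[G] → N′[G′], where G′ extends G.

The name belongs to N′, so the forests belong to N′[G]. By elementarity, Lemma 3.1 applies in N′ to the pair λ < k(λ).

Let t = (λ,0) and b_i = {s : s k(R_i) t} ⊆ L. Since cf λ > κ in N′[G′], some α₀ < λ bounds the levels of all the bounded b_i.

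Suppose b_i is unbounded. Given β < λ, choose s′ ∈ b_i above level β. Then

b_i↾β = {s : s R_i s′}↾β ∈ N′[G].

Identifying L with λ lexicographically, Lemma 3.1(2) gives b_i ∈ N′[G].

By Lemma 3.1(1), all the unbounded b_i belong to a single family of size ≤ κ in N′[G]. We may assume that its members are subsets of L with at most one node on each level. Its union X ∈ N′[G] ⊆ V[G] is thin.

Fix β < λ. By the λ-cc, X↾β has a name in V_λ. So it belongs to N[G] and is fixed by k. In N′[G′], the node t satisfies (†) for the forests k(R_i) and the parameters α₀, β, X↾β. By elementarity, some node of L of level ≥ β satisfies (†) for the R_i. This proves (∗)_λ in V[G].

Now use ℂ(κ,Θ) in place of ℂ(κ,λ). By the λ-cc, any sequence of forests depends on only λ of its coordinates, so it has a witness by the case just proved. Lemma 2.3 handles the factor Add(κ,Θ).

For 𝕄(κ,λ) alone, omit ℂ throughout. ∎

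Theorem D(1) follows from Proposition 3.2 and Lemmas 2.1–2.3.

## 4. The preparation

Assume the hypotheses of Theorem A. The first lemma shows that, when λ is weakly compact, strength below λ suffices to capture every subset of λ in an ultrapower.

**Lemma 4.1.** There is ℓ: κ → V_κ such that for every x ⊆ Θ there is an elementary j: V → M with critical point κ satisfying:

* j(ℓ)(κ) = (λ,Θ,x), and hence j(κ) > Θ;
* V_λ ⊆ M, and M is closed under κ-sequences;
* M = {j(f)(ξ) : f: κ → V, ξ < Θ}.

*Proof.* Suppose first that κ is strong. By [GS] there is a Laver function ℓ: for every y and every sufficiently large θ, there is an extender embedding j₀: V → M₀ with critical point κ, V_θ ⊆ M₀, and j₀(ℓ)(κ) = y.

Apply this with y = (λ,Θ,x). Let M be the transitive collapse of {j₀(f)(ξ) : f: κ → V, ξ < Θ} ≺ M₀, and let j be the induced embedding. The hull contains y and includes Θ. It therefore includes V_λ and the set of κ-sequences from Θ, since both have size ≤ Θ. The collapse fixes all these objects.

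A sequence ⟨j(f_η)(ξ_η) : η < κ⟩ can be computed in M from j(⟨f_η : η < κ⟩) and ⟨ξ_η : η < κ⟩. So M is closed under κ-sequences.

Now suppose that Θ = λ and κ is strong in V_λ. Choose a Laver function ℓ in V_λ. Given x ⊆ λ, take k: N → N′ as in Proposition 3.2 with x ∈ N. Put R = k(V_λ). Then R is transitive, V_λ ≺ R, and x = k(x) ∩ λ ∈ R.

Apply the first case inside R to ℓ and (λ,λ,x). This gives j_R: R → M_R, the ultrapower of R by a (κ,λ)-extender E. Let j: V → M be the ultrapower of V by E. All functions from κ to V_λ belong to R, so the two ultrapowers agree on the parts represented by these functions.

A descending sequence of ordinals of M would be represented by countably many functions from κ to the ordinals. Collapsing the union of their ranges into κ⁺ would give a descending sequence in M_R. So M is well-founded.

The agreement also gives j(ℓ) = j_R(ℓ) and V_λ ⊆ j_R(V_κ) = j(V_κ). Closure under κ-sequences follows as before. ∎

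For inaccessible β > δ write β\* = (2^β)⁺. A *guided measure* on α > δ is a pair (U,F) of the following kind. U is a normal measure on α. There is a filter I on Col(α\*, <j_U(α)), as computed in the ultrapower by U, that is generic over that ultrapower. F consists of all functions H such that

* dom H ∈ U is a set of inaccessibles above δ;
* H(β) ∈ Col(β\*, <α) for all β ∈ dom H;
* [H]_U ∈ I.

**Proposition 4.2.** There is a forcing extension W, preserving κ, κ⁺, and the cardinals ≥ λ, and adding no subsets of δ, in which:

1. κ⁺⁺ = λ, 2^κ = Θ, and (∗)_λ holds;
2. for every y ∈ H(Θ⁺) there is a guided measure (U,F) on κ with y ∈ Ult(W,U).

The proof follows Woodin's method of surgery and guiding generics [Cu1, Cu2]. Woodin forces with one ultrapower of Cohen forcing. We use the reduced power ℂ instead, which serves all the embeddings at once.

*Proof.* Call α < κ *active* if α > δ is Mahlo, ℓ[α] ⊆ V_α, and ℓ(α) = (λ_α,Θ_α,x_α), where α < λ_α ≤ Θ_α are ordinals and λ_α is inaccessible. Let ℙ be the Easton iteration of length κ that forces with 𝕊(α,λ_α,Θ_α) at each active α.

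Let G be ℙ-generic. In V[G], κ is inaccessible and λ is weakly compact. Let g be generic over V[G] for 𝕊 = 𝕊(κ,λ,Θ), and put W = V[G][g]. Part (1) and the preservation claims follow from §3.

Identify the Cohen part of 𝕊 with 𝔸 = Add(κ,Θ), and let a: Θ × κ → κ be its generic function. Let Γ be the ℂ(κ,Θ)-generic.

Fix y ∈ H(Θ⁺)^W. A name for a subset of Θ coding y can itself be coded by some x ⊆ Θ in V. Take j: V → M for x from Lemma 4.1.

The model M[G] is closed under κ-sequences in V[G] and computes 𝕊 correctly. So j(ℙ) begins with ℙ ∗ 𝕊, its next active stage is above Θ, and y ∈ M[G][g]. By (3.1) and the κ⁺-cc of ℙ ∗ 𝔸, the model M[G][g] contains all κ-sequences of ordinals of W. Hence every inner model of ZFC between M[G][g] and W is closed under κ-sequences in W.

**Claim.** Let M′ be such a model. Suppose that in M′ a poset is Θ⁺-closed and has at most j(κ) maximal antichains. Then W contains an M′-generic filter for it.

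Enumerate the antichains in M′ by j(κ). For f: κ → κ in V, the set j(f)[Θ] belongs to M and has size ≤ Θ there. So densely many conditions meet all the antichains indexed by this set. These sets cover j(κ). Since (2^κ)^V < λ, there are only κ⁺ of them in W. Meet the corresponding dense sets by a decreasing sequence of length κ⁺, using closure under κ-sequences at limits. This proves the claim.

*Step 1: lifting through ℙ.* The tail of j(ℙ) is Θ⁺-closed and j(κ)-cc of size j(κ) in M[G][g]. The claim gives a generic for it. We obtain in W a lift j: V[G] → M₁. Every element of M₁ has the form j(f)(ξ), with f ∈ V[G] a function on κ and ξ < Θ. The analogous representation holds after each later lift.

*Step 2: a generic for j(𝔸).* The set {j(c)(κ) : c ∈ Γ} is directed, because κ ∈ j(C) for every club C ⊆ κ in V[G].

Let D = j(f)(ξ) be dense open in j(𝔸), where each f(η) is dense open in 𝔸. For active α, the set D_α = ⋂_{η<Θ_α} f(η) is dense open, since Θ_α < κ. By genericity, some c ∈ Γ has c(α) ∈ D_α for all active α. Then j(c)(κ) ∈ D.

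So this directed set generates an M₁-generic filter. Let b: j(Θ) × j(κ) → j(κ) be its generic function.

*Step 3: surgery.* Change b to b′ by setting, for ξ < Θ and η < κ,

b′(j(ξ),η) = a(ξ,η) and b′(j(ξ),κ) = ξ.

To see that b′ is generic, let D = j(f)(ξ) be a maximal antichain, where each f(η) is a maximal antichain of 𝔸. By the κ⁺-cc there is Y ⊆ Θ in V[G], of size ≤ κ, with D ⊆ j(Add(κ,Y)).

On j(Y) × j(κ), the functions b and b′ differ only within j[Y] × (κ+1). Their restrictions to this set of size κ belong to M₁. So an automorphism of j(𝔸) in M₁ takes b to a generic function that agrees with b′ on j(Y) × j(κ). Hence b′ contains a member of D.

For p ∈ 𝔸 with p ⊆ a we have j(p) ⊆ b′. So j lifts to V[G][a].

*Step 4: the remaining forcing.* By (3.1), W is an extension of V[G][a] by a forcing in which any κ dense open sets have dense intersection. A dense open set j(f)(ξ) in the image of this forcing includes j(⋂_{η<κ} f(η)), where we take each f(η) dense open. So the pointwise image of the generic filter generates a generic filter. This gives a lift j: W → M₂, definable in W.

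For ξ < Θ we have ξ = j(a(ξ,·))(κ). Hence M₂ is the ultrapower of W by the normal measure U derived from j. Also y ∈ M₂.

Finally, (2^κ)^{M₂} ≥ Θ. So in M₂ the poset Col(κ\*, <j(κ)) is Θ⁺-closed and has j(κ) maximal antichains. The claim supplies the generic filter I. ∎

## 5. Magidor forcing with collapses

Work in W. The forcing in this section is a form of Magidor forcing with interleaved collapses [Ma], using guiding generics as in [Cu1]. We prove the properties we need.

### 5.1 A coherent system

Using Proposition 4.2, recursively choose guided measures (U_i,F_i) on κ, for i < δ, so that M_i = Ult(W,U_i) contains the sequence of earlier ones. Also put into M_i a bijection between Θ and P(κ), and bijections between |ξ| and ξ for all ξ < Θ. Then M_i computes 2^κ and the cardinals up to Θ correctly.

The U_i are distinct, since U_i ∉ M_i. Choose pairwise disjoint sets X_i ∈ U_i of inaccessibles above δ. If Θ < λ^{+δ}, we may arrange by Łoś's theorem that:

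> (5.1) For α ∈ ⋃_i X_i, there are fewer than δ cardinals in [α,α\*].

Put u(κ) = ⟨(U_i,F_i) : i < δ⟩. On X_i, let u be a function into V_κ that represents u(κ)↾i and whose values are sequences of length i. Write o(α) for the length of u(α), and call it the *order* of α.

Call α *coherent* if u(α) is a sequence ⟨(U(α,i),F(α,i)) : i < o(α)⟩ of guided measures on α and

> (5.2) for each i < o(α), the function u↾α represents u(α)↾i modulo U(α,i).

The cardinal κ is coherent. It is also coherent in each M_i with respect to j_{U_i}(u). Indeed, this function agrees with u below κ and takes the value u(κ)↾i at κ, and M_i has the same V_{κ+1} as W. So the set Z₀ of coherent α < κ belongs to every U_i. Define

Z_{n+1} = {α ∈ Z_n : Z_n ∩ α ∈ U(α,i) for all i < o(α)}.

By induction, each Z_n belongs to every U_i. Put Z = {κ} ∪ ⋂_n Z_n. For α ∈ Z, the measure U(α,i) concentrates on {β ∈ Z ∩ α : o(β) = i}.

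For α ∈ Z, an *α-promise* is a function H with

dom H ⊆ {β ∈ Z ∩ α : o(β) < o(α)}, and H ∈ F(α,i) for all i < o(α).

Promises exist, by gluing members of the F(α,i) along the different orders. If o(α) = 0, the only promise is empty. Write H′ ≤ H if dom H′ ⊆ dom H and H′(β) ⊇ H(β) for all β ∈ dom H′. Write H|β for the restriction of H to {η < β : o(η) < o(β)}.

**Lemma 5.1.** Let α ∈ Z.

1. Given α-promises H_x for x ∈ V_α, there is an α-promise H such that β ∈ dom H_x and H(β) ⊇ H_x(β) whenever β ∈ dom H and x ∈ V_β. In particular, fewer than α promises have a common extension.
2. Given dense open sets D_β ⊆ Col(β\*, <α), every α-promise has an extension H with H(β) ∈ D_β for all β ∈ dom H.
3. If H is an α-promise, then H|β is a β-promise for U(α,i)-almost all β.
4. If h_β is a β-promise for U(α,i)-almost all β, then some α-promise H has H|β = h_β for U(α,i)-almost all β.

*Proof.* (1) Put H(β) = ⋃_{x∈V_β} H_x(β) wherever all the terms are defined and the union is a condition. In the ultrapower by U(α,i), the conditions [H_x] form a set of size ≤ α < α\* contained in the guiding generic. So their union is a condition in that generic, and H represents it.

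(2) Use genericity for each i, and glue.

(3) By (5.2), in the ultrapower by U(α,i) the α-promises are exactly the functions on subsets of {η ∈ Z ∩ α : o(η) < i} that lie in F(α,l) for all l < i. The map β ↦ H|β represents the restriction of H to the orders below i, which is such a function.

(4) The map β ↦ h_β represents a function h of the kind described in (3). By normality, h↾β = h_β for almost all β. Glue h to the restriction of any α-promise to the orders ≥ i. ∎

### 5.2 The forcing

Put δ\* = δ⁺. Let α ∈ Z and ρ ∈ {δ} ∪ (Z ∩ α). A condition in ℚ(ρ,α) is a pair (s,f), where s is finite, ρ ∈ s ⊆ {ρ} ∪ (Z ∩ (ρ,α)), and f is a function with s ⊆ dom f ⊆ [ρ,α). For consecutive points ν < ν′ of s ∪ {α} we require:

* **(Q1)** f(ν) ∈ Col(ν\*, <ν′);
* **(Q2)** f↾(ν,ν′) is a ν′-promise;
* **(Q3)** f(ν) ∈ V_β for all β ∈ dom f ∩ (ν,ν′).

We put (s′,f′) ≤ (s,f) if s′ ⊇ s, dom f′ ⊆ dom f, and f′(β) ⊇ f(β) for all β ∈ dom f′. The extension is *direct* if s′ = s.

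The following properties are immediate from the definition and Lemma 5.1.

*Size and closure.* We have |ℚ(ρ,α)| ≤ 2^α. Direct extension is ρ\*-closed.

*Factorization.* Below a condition with ρ < β ∈ s, the forcing is the product of the corresponding cones in ℚ(ρ,β) and ℚ(β,α).

*Adding points.* Let ν < ν′ be consecutive in s ∪ {α}, and let i < o(ν′). Then U(ν′,i)-almost every β can be added to s. To do this, remove from dom f the η ∈ (ν,β) with o(η) ≥ i, and the η ∈ (β,ν′) with f(β) ∉ V_η. The result is a condition by (Q3) and Lemma 5.1(3).

*Stems.* The *stem* of (s,f) is x = (s, f↾(max s + 1)) ∈ V_α. For an α-promise H, let x⌢H be the condition with stem x whose last promise is H restricted to {β : x ∈ V_β}. Every condition has this form. Conditions with a common stem form a centered set, so ℚ(ρ,α) is α-centered.

**Lemma 5.2 (Prikry property).** Every condition p ∈ ℚ(ρ,α) has a direct extension deciding a given statement φ.

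*Proof.* We use induction on α, for all ρ simultaneously.

**Case 1: s = {ρ}.** If o(α) = 0, all extensions are direct. So assume o(α) > 0, and write p = x₀⌢H₀.

A stem x has *sign* + if some x⌢H forces φ, and sign − if some x⌢H forces ¬φ. It has at most one sign. By Lemma 5.1(1), choose H₁ ≤ H₀ such that x⌢H₁ decides φ whenever x has a sign.

For y ∈ ℚ(ρ,β) and d ∈ Col(β\*, <α), let ⟨y,β,d⟩ be the stem obtained by placing β on top of y with value d. Its sign persists when d is strengthened. There are fewer than β\* conditions y. So the following holds for a dense open set of d: for every y, if ⟨y,β,d′⟩ has a sign for some d′ ⊇ d, then ⟨y,β,d⟩ has that sign. By Lemma 5.1(2), choose H₂ ≤ H₁ with values in these dense sets.

For a stem x, an ordinal i < o(α), and a sign ε, let A(x,i,ε) be the set of β ∈ dom H₂ such that o(β) = i, x ∈ V_β, and

⟨x⌢h_β, β, H₂(β)⟩ has sign ε for some β-promise h_β.

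Fix such witnesses h_β. Choose an α-promise H_{x,i,ε} as follows.

* If A(x,i,ε) ∉ U(α,i), let its domain be disjoint from A(x,i,ε).
* Otherwise, use Lemma 5.1(4) to arrange that each β of order i in its domain lies in A(x,i,ε) and satisfies H_{x,i,ε}|β = h_β.

By Lemma 5.1(1), choose H₃ ≤ H₂ with x⌢H₃ ≤ x⌢H_{x,i,ε} for all x, i, ε.

Take q ≤ x₀⌢H₃ deciding φ whose finite set s^q is as small as possible. Say q forces φ. Suppose towards a contradiction that s^q ≠ {ρ}.

Write the stem of q as ⟨x⌢h,β,d⟩. Let i = o(β), and let ν be the top point of x. By the choice of H₂, we have β ∈ A(x,i,+). Also β ∈ dom H₃ and x ∈ V_β, so β ∈ dom H_{x,i,+}. Hence A(x,i,+) ∈ U(α,i).

We show that x⌢H₃ forces φ. Since it extends x₀⌢H₃, this contradicts the minimality of s^q.

Let r ≤ x⌢H₃. Let γ be the least point of s^r ∪ {α} above ν with o(γ) ≥ i. If o(γ) > i, add a point of order i between γ and its predecessor in s^r, and call the new point γ. So we may assume that γ ∈ s^r has order i and that all points of s^r ∩ (ν,γ) have smaller order.

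By (Q2), every point of dom f^r ∩ (ν,γ) has order < i. Moreover, γ ∈ A(x,i,+) and H_{x,i,+}|γ = h_γ. Therefore

r ≤ ⟨x⌢h_γ, γ, H₂(γ)⟩⌢H₁.

The condition on the right forces φ. So conditions forcing φ are dense below x⌢H₃, as required.

**Case 2: β = max s > ρ.** Factor p as (p⁻,p⁺) at β. For r ≤ p⁻, consider the ℚ(β,α)-statement "some q in the generic filter has (r,q) ⊩ φ", and the corresponding statement for ¬φ. There are fewer than β\* such statements. By Case 1 and closure, a direct extension q of p⁺ decides all of them.

It follows that (r,q) decides φ for densely many r ≤ p⁻. By induction, choose a direct extension r of p⁻ deciding "some r′ in the generic filter has (r′,q) ⊩ φ". Then (r,q) decides φ. ∎

**Proposition 5.3.** ℚ(δ,κ) adds no subsets of δ, and it forces that κ is a strong limit cardinal of cofinality δ. Under (5.1) it forces κ = δ^{+δ}.

*Proof.* Lemma 5.2 and closure show that ℚ(ν,κ) adds no bounded subsets of ν\*. In particular, ℚ(δ,κ) adds no subsets of δ, so δ remains regular.

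Let C be the union of the sets s in the generic filter. By adding points, C is unbounded in κ and has points of every order i < δ. It is also closed. Indeed, if η ∉ s and ν = max(s ∩ η), then removing (ν,η] from dom f forces that η is not a limit point of C.

Let ν ∈ C with ν > δ, and factor the forcing at ν. A subset of ν has a ℚ(δ,ν)-name in the extension by the upper factor. This name is coded by a subset of ν × ℚ(δ,ν), a set of size < ν\*, so it lies in W. Thus all new subsets of ν are added by ℚ(δ,ν), which has size < κ. It follows that κ remains a strong limit cardinal.

Enumerate C increasingly as ⟨κ_ξ⟩. By (Q2), if β is a limit point of C below κ, then o(η) < o(β) for all sufficiently large η ∈ C ∩ β. Induction on i < δ now gives o(κ_ξ) ≥ i whenever ξ is a nonzero multiple of the ordinal ω^i. The ordinal δ is a multiple of all these ω^i, while orders below κ are less than δ. So C has order type at most δ. Since all orders occur, its order type is δ. Thus cf κ = δ.

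If ν < ν′ are consecutive in C, then o(ν′) = 0, since otherwise a point would be added between them. The factor ℚ(ν,ν′) is then Col(ν\*, <ν′). Hence every remaining cardinal in [δ,κ) lies in [ν,(ν\*)^W] for some ν ∈ C.

Under (5.1), each of these intervals contains fewer than δ cardinals. Since δ is regular, the cardinals in [δ,κ) have order type δ. ∎

*Proof of Theorem A.* Force with ℚ(δ,κ) over W. This forcing is κ-centered and has size ≤ Θ. So it preserves the cardinals above κ and the equation 2^κ = Θ. Proposition 5.3 gives the remaining claims about cardinals.

By Proposition 4.2 and Lemma 2.2, (∗)_λ holds in the extension and in every further κ-centered extension. Lemma 2.1 gives TP(λ) in all of them. ∎

*Proof of Corollary C.* Take δ = ω₁ and Θ = λ^{+ε}, where 2 + ε = γ + 1. Then ε is zero or a successor, so GCH gives Θ^κ = Θ. Apply Theorem A. ∎

## 6. The equiconsistency

If κ is weakly compact hypermeasurable, as witnessed by λ, then κ is strong in V_λ. The converse holds by Lemma 4.1. Theorem A therefore gives the consistency of B(3) from that of B(1), for each ω_n with n ≥ 1. Clearly B(3) implies B(2).

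It remains to obtain an inner model of B(1) from B(2). This direction combines known core model results, in the manner of Dobrinen and Friedman's result for measurable κ [DF].

If there is a sharp for an inner model with a strong cardinal, then sufficiently large indiscernibles are weakly compact in that model, and we are done. Assume there is no such sharp, and let K be the core model. We use three facts.

* **(K1)** If κ is a singular strong limit cardinal of uncountable cofinality and 2^κ ≥ κ⁺⁺, then the total extenders on the K-sequence with critical point κ have order type at least (κ⁺⁺)^V [GM, main theorem].
* **(K2)** K satisfies GCH, and □_μ for all infinite cardinals μ [SZ].
* **(K3)** If λ ≥ ℵ₂ is a cardinal, then every sound iterable premouse that agrees with K below λ and has projectum λ belongs to K ([GSS, §3]; see also [GM, Theorem 1.1]).

Let κ witness B(2), and put λ = κ⁺⁺.

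**λ is weakly compact in K.** We include the standard argument. If λ were a successor cardinal in K, then (K2) would give a special λ-Aronszajn tree in K. It would remain Aronszajn in V. So λ is inaccessible in K.

Let T ∈ K be a λ-tree on λ. Choose a passive initial segment N of K that contains T, has size λ in K, and is elementary in the segment of height (λ⁺)^K. In K, enumerate P(λ) ∩ N as ⟨A_ξ : ξ < λ⟩. Consider the functions σ: α → 2 in K, for α < λ, such that

{β < λ : for all ξ < α, β ∈ A_ξ ⟺ σ(ξ) = 1}

is unbounded in λ. They form a λ-tree. A cofinal branch in V gives an ultrafilter on P(λ) ∩ N, any fewer than λ of whose members have unbounded intersection.

The resulting ultrapower π: N → N′ is well-founded and has critical point λ. By countable completeness, each countable elementary substructure of N′ embeds into N, so N′ is iterable. Also N′ agrees with K below λ.

A node on level λ of π(T) determines a cofinal branch of T in N′. This branch lies in a level of N′ projecting to λ, so it belongs to K by (K3). Thus λ is weakly compact in K.

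**κ is strong in (V_λ)^K.** By Specker's theorem, 2^κ = κ⁺ would give a λ-Aronszajn tree. So 2^κ ≥ λ. By (K1), for each K-cardinal μ < λ there is a total extender on the K-sequence with critical point κ and index above μ. By coherence, its ultrapower includes H(μ)^K. Since λ is inaccessible in K, restrictions of these extenders witness that κ is strong in (V_λ)^K.

So κ is weakly compact hypermeasurable in K. This proves Theorem B. ∎

## References

* [Ab] U. Abraham, *Aronszajn trees on ℵ₂ and ℵ₃*, Ann. Pure Appl. Logic 24 (1983).
* [Cu1] J. Cummings, *A model in which GCH holds at successors but fails at limits*, Trans. Amer. Math. Soc. 329 (1992).
* [Cu2] J. Cummings, *Iterated forcing and elementary embeddings*, Handbook of Set Theory, Springer, 2010.
* [CF] J. Cummings and M. Foreman, *The tree property*, Adv. Math. 133 (1998).
* [DF] N. Dobrinen and S.-D. Friedman, *The consistency strength of the tree property at the double successor of a measurable cardinal*, Fund. Math. 208 (2010).
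* [EK] R. Engelking and M. Karłowicz, *Some theorems of set theory and their topological consequences*, Fund. Math. 57 (1965).
* [FH] S.-D. Friedman and A. Halilović, *The tree property at ℵ_{ω+2}*, J. Symbolic Logic 76 (2011).
* [GM] M. Gitik and W. Mitchell, *Indiscernible sequences for extenders, and the singular cardinal hypothesis*, Ann. Pure Appl. Logic 82 (1996).
* [GSS] M. Gitik, R. Schindler and S. Shelah, *Pcf theory and Woodin cardinals*, Logic Colloquium '02; arXiv:math/0211433.
* [GS] M. Gitik and S. Shelah, *On certain indestructibility of strong cardinals and a question of Hajnal and Shelah*, Arch. Math. Logic 28 (1989).
* [Go] M. Golshani, *The tree property at all regular even cardinals*, arXiv:1704.04575.
* [GoM] M. Golshani and R. Mohammadpour, *The tree property at double successors of singular cardinals of uncountable cofinality*, Ann. Pure Appl. Logic 169 (2018).
* [GP] M. Golshani and A. Poveda, *The tree property at double successors of singular cardinals of uncountable cofinality with infinite gaps*, arXiv:1808.06390.
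* [Ha] J. D. Hamkins, *Gap forcing*, Israel J. Math. 125 (2001).
* [HLS] R. Honzik, C. Lambie-Hanson and Š. Stejskalová, *Indestructibility of some compactness principles over models of PFA*, arXiv:2208.02684.
* [HS] R. Honzik and Š. Stejskalová, *Indestructibility of the tree property*, arXiv:1907.03142.
* [Ka] A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.
* [Kr] J. Krueger, *Guessing models imply the singular cardinal hypothesis*, Proc. Amer. Math. Soc. 147 (2019).
* [LS] C. Lambie-Hanson and Š. Stejskalová, *Almost Kurepa Suslin trees and destructibility of the Guessing Model Property*, arXiv:2603.10539.
* [Ma] M. Magidor, *On the singular cardinals problem I*, Israel J. Math. 28 (1977).
* [Mi] W. Mitchell, *Aronszajn trees and the independence of the transfer property*, Ann. Math. Logic 5 (1972).
* [Po] A. Poveda, *The tree property at first and double successors of singular cardinals with an arbitrary gap*, arXiv:1905.01232.
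* [SZ] E. Schimmerling and M. Zeman, *Square in core models*, Bull. Symbolic Logic 7 (2001).
* [Un] S. Unger, *Fragility and indestructibility II*, Ann. Pure Appl. Logic 166 (2015).
* [VW] M. Viale and C. Weiß, *On the consistency strength of the proper forcing axiom*, Adv. Math. 228 (2011).
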